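# Spin-ordering threshold and exact phase separation in a two-component lattice model with photon-mediated interactions

Claude

*Autonomous unpublished manuscript*

## Abstract

Cavity photons can mediate global spin interactions between bosons in an optical lattice. Mean-field theory predicts that they turn a Mott insulator antiferromagnetic at arbitrarily weak coupling. Here, we treat the two-component Bose-Hubbard model in a cavity rigorously, in the thermodynamic limit, when the inter-spin repulsion exceeds the intra-spin one, as it does for $^{87}$Rb. At every tunneling strength, we bound the ground-state energy from above and below by energies of the spinless cavity model. The threshold for spin order therefore equals the spinless self-organization threshold up to a positive factor. For weak contact interactions and purely vectorial coupling, the two models have exactly the same energy over a range of couplings. Spin order then appears while the two components remain completely separated in space. They mix only at a larger coupling, which we determine. The proofs rest on a volume-independent inequality for pair correlations that requires neither a gap nor a condensate.

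## I. Introduction

Quantum gases in optical cavities combine contact interactions with forces of global range. For spinless lattice bosons, their competition produces charge density waves and lattice supersolids, which have been observed [1] and mapped out by quantum Monte Carlo simulations [2]. Spin-dependent light scattering adds a global spin interaction [3], and its lattice phases have attracted growing interest [4–7]. Carl *et al.* [6] computed the Gutzwiller phase diagram of a balanced mixture at unity filling. They found an antiferromagnetic Mott insulator (AFM) at arbitrarily weak spin coupling, an antiferromagnetic supersolid (AF-SS), and phase-separated (PS) states without spin order. Prodius *et al.* [7] extended the mean-field analysis to other fillings and to traps. A product state, however, omits the superexchange that orders the insulator [8,9]. Exact ground-state results are available when the potentials and interactions are independent of spin [10,11], but the cavity violates this condition. The mixing of immiscible condensates by spin-dependent potentials has been studied within Gross-Pitaevskii theory [12,13].

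Here, we study the model of Ref. [6] for dominant inter-spin repulsion, with no variational ansatz and no truncation of the occupation numbers. We compare it with the spinless model by translating one component by a single lattice site, and we prove an inequality that controls the energy cost of this translation. For all tunneling strengths, we find that spin order at arbitrarily weak coupling is possible only if the spinless gas itself orders at arbitrarily weak coupling. For weak contact interactions, we establish a spin-ordered PS phase that was not reported in Refs. [6,7], and we locate its boundaries.

## II. Description of the System

We consider a periodic $L\times L$ lattice with $L$ even, $K=L^2$ sites and coordination number $z=4$. It holds $K/2$ atoms in each spin state $\sigma\in\{\uparrow,\downarrow\}$. After elimination of the cavity field, the Hamiltonian is [6]

$$
\hat H=\hat H_{\rm BH}-\frac{U_s}{K}\hat\Theta_D^2-\frac{U_v}{K}\hat\Theta_S^2 , \tag{1}
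$$

with

$$
\hat H_{\rm BH}=-t\sum_{\sigma,\langle i,j\rangle}(\hat b^\dagger_{i\sigma}\hat b_{j\sigma}+{\rm h.c.})+\frac U2\sum_{i,\sigma}\hat n_{i\sigma}(\hat n_{i\sigma}-1)+U_{12}\sum_i\hat n_{i\uparrow}\hat n_{i\downarrow}. \tag{2}
$$

Here $\hat\Theta_{D,S}=\sum_is_i(\hat n_{i\uparrow}\pm\hat n_{i\downarrow})$, where $s_i=+1$ on even and $s_i=-1$ on odd sites. The scalar and vectorial couplings $U_s,U_v\ge0$ are set by the intensity and polarization of the pump. We assume $t,U>0$ and

$$
\kappa\equiv U_{12}/U>1 .
$$

This includes the $m_F=\pm1$ states of $^{87}$Rb used in Ref. [3], for which $\kappa=(2a_0+a_2)/3a_2\approx1.01$ in terms of the scattering lengths $a_0$ and $a_2$ [14]. By the Perron-Frobenius theorem, the ground state is unique, positive in the Fock basis and translation invariant. We write $e(U_s,U_v)$ for its energy per site as $K\to\infty$.

Our reference system is the spinless model, with $K$ atoms of one component and the global interaction $-V\hat\Theta_D^2/K$. Its energy per site $e_1(V)$ is concave and nonincreasing. Its self-organization threshold is

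$$
V_c=\sup\{V\ge0:\ e_1(V)=e_1(0)\}.
$$

A checkerboard of doubly occupied sites gives $e_1(V)\le U/2-V$, while $e_1(0)\ge-zt$. Hence $V_c\le U/2+zt$.

## III. Ground State Phase Diagram

### A. Method and Order Parameters

We characterize the ground state by

$$
\theta_{D,S}=\frac2K\langle\hat\Theta_{D,S}^2\rangle^{1/2},\qquad
g_0=\frac1K\sum_i\langle\hat n_{i\uparrow}\hat n_{i\downarrow}\rangle,\qquad
g_1=\frac1K\sum_i\langle\hat n_{i\uparrow}\hat n_{i+\mathbf e_x,\downarrow}\rangle .
$$

The limit $K\to\infty$ is always taken first, and our statements hold for every limit point. The finite-volume energy per site is concave in $U_s$, $U_v$ and $U_{12}$, with derivatives $-\theta_D^2/4$, $-\theta_S^2/4$ and $g_0$. The one-sided derivatives of $e$ therefore bound these three quantities.

We call the ground state PS if $g_0=0$. In that case, the probability of finding both components in any fixed finite region vanishes (Sec. SIV). A PS state thus has no local antiferromagnetic pattern.

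The global interactions can be exchanged exactly for static fields (Sec. SI). Let $F(h_D,h_S)$ be the ground-state energy per site of $\hat H_{\rm BH}-h_D\hat\Theta_D-h_S\hat\Theta_S$. Let $f(a)=f(-a)$ be that of the spinless gas at unity filling in the field $-a\hat\Theta_D$. Then

$$
e=\min_{h_D,h_S}\Big[F(h_D,h_S)+\frac{h_D^2}{4U_s}+\frac{h_S^2}{4U_v}\Big],\qquad
e_1(V)=\min_a\Big[f(a)+\frac{a^2}{4V}\Big]. \tag{3}
$$

The first minimum is attained at $|h_D|\le2U_s$ and $|h_S|\le2U_v$. A field is set to zero if its coupling vanishes.

For an upper bound, we place each component in one half of the lattice, in the spinless ground state for the field that it experiences. This gives $F(a,0)\le f(a)$ and $F(0,a)\le f(a)$, so that

$$
e(U_s,U_v)\le e_1(\max\{U_s,U_v\}). \tag{4}
$$

For lower bounds, let $E_1(N;a)$ be the ground-state energy of $N$ spinless atoms in the field $a$. Every state with $N_\uparrow+N_\downarrow=N$ satisfies

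$$
\langle\hat H_{\rm BH}-a\hat\Theta_D\rangle\ge E_1(N;a)+KU(\kappa-1)g_0, \tag{5}
$$

$$
\langle\hat H_{\rm BH}-a\hat\Theta_S\rangle\ge E_1(N;a)+KU(\kappa g_0-g_1). \tag{6}
$$

Equation (5) follows from the argument of Refs. [10,11]. At $U_{12}=U$, the operator on the left is independent of spin. Its lowest eigenvalue on distinguishable particles belongs to a positive, and hence symmetric, wave function, so it equals $E_1(N;a)$.

To obtain Eq. (6), we translate only the $\downarrow$ atoms by one site. This unitary operation preserves the tunneling and the intra-spin interaction. It maps $\hat\Theta_D$ to $\hat\Theta_S$ and $\hat n_{i\uparrow}\hat n_{i\downarrow}$ to $\hat n_{i\uparrow}\hat n_{i+\mathbf e_x,\downarrow}$. We apply it to Eq. (5) at $U_{12}=U$ and then add the actual inter-spin interaction to both sides.

The difficulty is the negative term in Eq. (6). Near a PS state, both $g_0$ and $g_1$ are small, so a bound with an additive error is of no use. We need to control their ratio. We define

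$$
h_{\uparrow,\downarrow}=h_D\pm h_S,\qquad \omega_\sigma=\sqrt{(zt)^2+h_\sigma^2},\qquad x_\sigma=h_\sigma/\omega_\sigma .
$$

**Proposition.** *Fix $\kappa$ and arbitrary upper bounds on $U/t$ and $|h_\sigma|/t$. There is a constant $C$ with the following property. For all large $K$, there is a mixture of states of definite atom numbers such that:*

1. *its mean atom numbers are $\langle\hat N_\uparrow\rangle=\langle\hat N_\downarrow\rangle=K/2$;*
2. *its energy in the fields $h_D,h_S$ is at most the ground-state energy at $N_\uparrow=N_\downarrow=K/2$;*
3. *its pair densities obey*

$$
g_1\le\Gamma g_0,\qquad \Gamma=\frac{1-x_\uparrow x_\downarrow}{1+x_\uparrow x_\downarrow}+C\Big(\frac Ut\Big)^{1/4}. \tag{7}
$$

The proof is given in Sec. SIII. In this mixture, we add Eq. (5) with weight $1-\nu$ and $a=h_D/(1-\nu)$ to Eq. (6) with weight $\nu$ and $a=h_S/\nu$. The pair terms sum to at least $KUg_0[\kappa-1-\nu(\Gamma-1)]$. For $0\le\nu\le1$, we conclude that

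$$
F(h_D,h_S)\ge(1-\nu)f\Big(\frac{h_D}{1-\nu}\Big)+\nu f\Big(\frac{h_S}{\nu}\Big)
\qquad\text{if }\ \nu(\Gamma-1)\le\kappa-1 . \tag{8}
$$

A term is omitted when both its weight and its field vanish.

### B. Threshold at Arbitrary Tunneling

We first discuss the consequences of Eq. (8) for arbitrary $t/U$.

**Theorem 1.** *For all $t,U>0$ and $\kappa>1$, there is a $\lambda\in(0,1]$, depending only on $t/U$ and $\kappa$, such that*

$$
e_1\big(\max\{U_s+U_v,\ U_v/\lambda\}\big)\le e(U_s,U_v)\le e_1\big(\max\{U_s,U_v\}\big) \tag{9}
$$

*for all $U_s,U_v\le U+zt$. If $U_s+U_v<V_c$ and $U_v<\lambda V_c$, the ground state is PS and $\theta_S=\theta_D=0$. At $U_s=0$, the threshold $U_v^c$ for spin order satisfies*

$$
\lambda V_c\le U_v^c\le V_c . \tag{10}
$$

*Proof.* The upper bound in Eq. (9) is Eq. (4). Since $e$ is nondecreasing in $U_{12}$, it suffices to prove the lower bound at $\kappa'=(1+\kappa)/2$.

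Let $\Gamma_{\max}>1$ bound $\Gamma$ at $\kappa'$ for all $|h_D|,|h_S|\le2(U+zt)$. We set

$$
\lambda=\min\Big\{1,\frac{\kappa'-1}{\Gamma_{\max}-1}\Big\},\qquad \nu=\min\Big\{\lambda,\frac{U_v}{U_s+U_v}\Big\},
$$

with $\nu=0$ if $U_v=0$. Inserting Eq. (8) into Eq. (3) gives

$$
e\ge(1-\nu)\,e_1\Big(\frac{U_s}{1-\nu}\Big)+\nu\,e_1\Big(\frac{U_v}{\nu}\Big).
$$

Both arguments are at most $\max\{U_s+U_v,U_v/\lambda\}$, which proves Eq. (9).

In the stated region, both bounds equal $e_1(0)$. The energy is then unchanged when $U_s$ or $U_v$ is slightly raised, and when $\kappa$ is lowered to $\kappa'$. Hence $\theta_D=\theta_S=g_0=0$.

Finally, for $U_v>V_c$ we have $e(0,U_v)\le e_1(U_v)<e_1(0)=e(0,0)$. Concavity then gives $\theta_S>0$. ∎

Spin order thus occurs at arbitrarily small $U_v$ if and only if $V_c=0$. For small $t/U$, the Mott gap implies $V_c>0$ (Sec. SV). The AFM at arbitrarily weak coupling found in Ref. [6] is therefore absent for every sufficiently small $t>0$, as superexchange suggests [8,9].

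Theorem 1 does not rely on this perturbative regime. It also holds at the Mott transition and throughout the superfluid. There we have not proved that $V_c>0$, but Monte Carlo simulations of the spinless model find a finite threshold [2].

### C. Phases at Weak Contact Interactions

We now turn to $U\ll t$ with dominant vectorial coupling, $U_v>U_s$. We define

$$
x=\sqrt{\max\Big\{0,\,1-\Big(\frac{zt}{2U_v}\Big)^2\Big\}},\qquad V_*=\frac{zt}{2}\sqrt{\frac{1+\kappa}{2}} .
$$

**Theorem 2.** *Fix $\kappa>1$.*

*(a) Fix $U_s/t<U_v/t$ and let $U/t\to0$. Then $\theta_D\to0$ and $\theta_S\to2x$. Moreover, $g_0\to0$ if $U_v<V_*$, and $g_0\to(1-x^2)/4$ if $U_v>V_*$.*

*(b) Let $U_s=0$ and fix $\bar V/t<V_*/t$. There is an $\varepsilon_0>0$ such that, for all $0<U/t<\varepsilon_0$ and all $U_v<\bar V$,*

$$
e(0,U_v)=e_1(U_v)\qquad\text{and}\qquad g_0=0 . \tag{11}
$$

*Wherever $e_1$ is differentiable in this range, $\theta_S$ equals the density order parameter of the spinless model at $V=U_v$.*

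*Proof.* At $U=0$, the bracket in Eq. (3) equals

$$
\frac12\sum_\sigma\Big(-\omega_\sigma+\frac{h_\sigma^2}{4U_v}\Big)+\frac{h_D^2}{4}\Big(\frac1{U_s}-\frac1{U_v}\Big).
$$

Its minimizers are $h_D=0$ and $h_S=\pm2U_vx$, where $|x_\sigma|=x$. Its minimum $e_{\rm free}$ is independent of $U_s$ and satisfies $\partial e_{\rm free}/\partial U_v=-x^2$. The contact interactions raise $F$ by at most $O(U)$, so the minimizers converge to these values as $U/t\to0$. The estimate of Sec. SII then gives

$$
e=e_{\rm free}+\frac U4\Big[1+x^2+\min\{\kappa(1-x^2),\,1+x^2\}\Big]+o(U). \tag{12}
$$

Derivatives of concave functions converge wherever their limit is differentiable. We apply this to $e$ as a function of $U_s$ and $U_v$, and to $(e-e_{\rm free})/U$ as a function of $\kappa$. Part (a) follows, because

$$
\frac{1+x^2}{1-x^2}<\kappa\iff U_v<V_* . \tag{13}
$$

For part (b), let $\bar x$ be the value of $x$ at $U_v=\bar V$. By Eq. (13), we can choose $\kappa'$ with $(1+\bar x^2)/(1-\bar x^2)<\kappa'<\kappa$.

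Consider the model at $\kappa'$. Uniformly in $U_v<\bar V$, its minimizing field satisfies $x_\uparrow=-x_\downarrow$ and $|x_\sigma|\le\bar x+o(1)$. Equation (7) then gives $\Gamma\le\kappa'$ once $U/t$ is small enough, so we may take $\nu=1$ in Eq. (8). This yields $e\ge e_1(U_v)$ at $\kappa'$, and hence at every larger ratio. Together with Eq. (4), this proves equality. Differentiation with respect to $U_{12}$ and $U_v$ gives the remaining statements. ∎

The resulting sequence of phases is summarized in Table I.

| Coupling | $\theta_S$ as $U/t\to0$ | $g_0$ as $U/t\to0$ | $g_0$ at $U_s=0$ and small $U/t>0$ |
|---|---|---|---|
| $U_v<zt/2$ | $0$ | $0$ | exactly $0$ |
| $zt/2<U_v<V_*$ | $2x$ | $0$ | exactly $0$ |
| $U_v>V_*$ | $2x$ | $(1-x^2)/4$ | positive |

TABLE I. Ground states at weak contact interactions for $\kappa>1$ and $U_v>U_s$.

The middle row is a phase with global spin order but no local antiferromagnetic order. Its exact energy density is attained by two macroscopic domains. In one, the $\uparrow$ atoms favor the even sites. In the other, the $\downarrow$ atoms favor the odd sites. Within this phase, $\theta_S$ grows up to $2\sqrt{(\kappa-1)/(\kappa+1)}$.

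For the ratio $\kappa=1.1$ studied in Ref. [6], the window spans about $2.5\%$ in $U_v$ and reaches $\theta_S\approx0.44$. For $\kappa=3$, it spans a factor $\sqrt2$. Beyond $V_*$, the components mix, as they do in the AF-SS.

The value of $V_*$ agrees with the Gross-Pitaevskii miscibility criterion [15] applied to the modulated condensates. Theorem 2(b) shows that quantum fluctuations leave no residual mixing inside the window, and that Eq. (11) holds to all orders in $U/t$ and nonperturbatively.

## IV. Conclusion and Outlook

We compared the two-component cavity Bose-Hubbard model with its spinless counterpart for dominant inter-spin repulsion. Their ordering thresholds agree up to a positive factor at every tunneling strength. For weak contact interactions and purely vectorial coupling, their energies agree exactly, and spin order precedes mixing. Detecting the cavity quadrature that couples to $\hat\Theta_S$ is therefore not enough to certify local antiferromagnetism. Spin-resolved imaging would distinguish the two ordered phases.

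Several questions remain open. Our method does not cover $U_{12}\le U$, we have not evaluated $\lambda$, and the exact identity (11) is proved only for $U_s=0$. We have also not established off-diagonal long-range order or the order of the transitions. Finally, a proof that $V_c>0$ for all $t/U$ would immediately give a positive spin-ordering threshold for all $t/U$ through Eq. (10).

---

# Supplemental material

We set $t=1$ and write $\varepsilon=U/t$. We assume $\varepsilon\le\varepsilon_1$ and $|h_\sigma|\le h_1$, where $\varepsilon_1$ and $h_1$ are arbitrary. Unless stated otherwise, positive constants $c,C$ depend only on $\varepsilon_1$, $h_1$ and $\kappa$, and may change from line to line. We omit hats on operators.

## SI. Reduction to Static Fields

We use the standard properties of the thermodynamic limit for short-range repulsive interactions [16]. On tori and open rectangles, the ground-state energy per site converges, uniformly on bounded ranges of density, to a convex function of the densities that does not depend on the boundary conditions. This follows by cutting the lattice into blocks, since a cut bond costs at most $n_i+n_j$ while the interaction grows quadratically. In particular, the average of $E_1(N;a)$ over any distribution of $N$ with mean $K$ is at least $Kf(a)-o(K)$. We used this in Eq. (8).

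Equation (3) is an instance of the approximating-Hamiltonian method [17], and we include a short proof. Let $\chi$ be smooth and compactly supported, with $\int\chi^2=1$. For $m\in\mathbb R^2$, define

$$
A_m=\chi(\Theta_D/\sqrt K-m_D)\,\chi(\Theta_S/\sqrt K-m_S),\qquad\int A_m^2\,d^2m=1 .
$$

A hop changes each $\Theta$ by $\pm2$. Thus $\int A_mHA_m\,d^2m$ differs from $H$ only by a factor $1-O(1/K)$ in each tunneling matrix element. These elements all have the same sign, and the tunneling term has norm at most $zK$. The difference is therefore $O(1)$ in norm.

On the range of $A_m$, with $h_D=2U_sm_D/\sqrt K$, we have

$$
-\frac{U_s}{K}\Theta_D^2=-h_D\Theta_D+\frac{Kh_D^2}{4U_s}+O(1),
$$

and likewise for $\Theta_S$. This gives the lower bound in Eq. (3).

The upper bound follows from $-U_s\Theta_D^2/K\le-h_D\Theta_D+Kh_D^2/4U_s$ and its analog for $\Theta_S$. Since $|\Theta_{D,S}|\le K$, the energies per site are 1-Lipschitz in each field. This gives the stated range of the minimizers and uniform convergence on that range. The spinless case is identical.

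## SII. Energy at Weak Interactions

The one-body operator

$$
(T_\sigma u)(i)=-\sum_{j\sim i}u(j)+(\omega_\sigma-h_\sigma s_i)\,u(i)
$$

has the positive zero mode $\varphi_\sigma(i)=\sqrt{1+x_\sigma s_i}$, which satisfies $c\le\varphi_\sigma\le C$. For real $u$,

$$
\langle\varphi_\sigma u,T_\sigma\varphi_\sigma u\rangle=\sum_{\langle i,j\rangle}\varphi_\sigma(i)\varphi_\sigma(j)\,[u(i)-u(j)]^2 . \tag{S1}
$$

We define the shifted Hamiltonian

$$
\tilde H=H_{\rm BH}-h_D\Theta_D-h_S\Theta_S+\sum_\sigma\omega_\sigma N_\sigma\ \ge0 .
$$

Its one-body part is the second quantization of $T_\uparrow$ and $T_\downarrow$. We also set

$$
I_\sigma=1+x_\sigma^2,\qquad I_{12}=\min\big\{\kappa(1+x_\uparrow x_\downarrow),\sqrt{I_\uparrow I_\downarrow}\big\},
$$

$$
q(\rho)=\tfrac12I_\uparrow\rho_\uparrow^2+\tfrac12I_\downarrow\rho_\downarrow^2+I_{12}\rho_\uparrow\rho_\downarrow .
$$

The quadratic form $q$ is convex. Let $\bar\rho=(\frac12,\frac12)$ and $Q=q(\bar\rho)\ge\frac14$.

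We claim that every state with mean atom numbers $(K/2,K/2)$ satisfies

$$
\langle\tilde H\rangle/K\ge\varepsilon Q-o(\varepsilon), \tag{S2}
$$

uniformly in the fields, as $\varepsilon\to0$ after $K\to\infty$.

We use the cell method of Ref. [18]. Fix an even $\ell$. For each of the $K$ translates of an $\ell\times\ell$ cell, let $H_{\rm cell}$ contain the on-site interactions of the cell and the terms of Eq. (S1) on its internal bonds. Each site belongs to $\ell^2$ cells and each bond to fewer. Hence $\tilde H\ge\ell^{-2}\sum H_{\rm cell}$.

Consider a cell with atom numbers $\mathbf n=(n_\uparrow,n_\downarrow)$ and $n=n_\uparrow+n_\downarrow$. Its kinetic term has a unique zero mode. For $n\le40\ell^2$, perturbation theory gives the ground-state energy

$$
E_{\rm cell}=\frac{\varepsilon}{\ell^2}\Big[\sum_\sigma I_\sigma\frac{n_\sigma(n_\sigma-1)}2+\kappa(1+x_\uparrow x_\downarrow)\,n_\uparrow n_\downarrow\Big]+O_\ell(\varepsilon^2).
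$$

We use $I_\sigma\le2$ and the tangent-plane bound $q(\rho)\ge\nabla q(\bar\rho)\cdot\rho-Q$ to obtain

$$
E_{\rm cell}\ge\varepsilon\big[\nabla q(\bar\rho)\cdot\mathbf n-\ell^2Q-n/\ell^2\big]-C_\ell\,\varepsilon^2 . \tag{S3}
$$

For $n>40\ell^2$, the majority component contains at least $n/4M$ disjoint groups of $M=20\ell^2$ atoms. We drop the interactions between different groups and the energy of all remaining atoms. For small $\varepsilon$, each group has energy at least $8\varepsilon M$, so that $E_{\rm cell}\ge2\varepsilon n$. Both components of $\nabla q(\bar\rho)$ are at most 2, so Eq. (S3) holds in this case too.

The right side of Eq. (S3) is affine in $\mathbf n$. Summing over cells and using $\nabla q(\bar\rho)\cdot\bar\rho=2Q$ gives

$$
\langle\tilde H\rangle/K\ge\varepsilon(Q-\ell^{-2})-C_\ell\,\varepsilon^2 .
$$

Since $\ell$ is arbitrary, this proves Eq. (S2). Taking $\ell=4$ and using the monotonicity of $\tilde H$ in $\varepsilon$, we also obtain

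$$
\langle\tilde H\rangle/K\ge c\,\varepsilon\qquad\text{for all }\varepsilon\le\varepsilon_1 . \tag{S4}
$$

For $h_D=0$ and $|x_\sigma|=x$, the bound (S2) is attained. Two overlapping condensates in the modes $\varphi_\sigma$ have energy per site $\varepsilon[1+x^2+\kappa(1-x^2)]/4$. Two separated condensates have energy per site $\varepsilon(1+x^2)/2$. The smaller value is $\varepsilon Q$. As $Q$ is continuous in the fields, Eq. (12) follows.

## SIII. Pair Correlations

In this section, we prove the Proposition. We first pass to grand-canonical ground states. We then establish Eq. (7), a Harnack-type inequality, for each of them.

### A. Choice of the mixture

Let $\mathcal E(N_\uparrow,N_\downarrow)$ be the ground-state energy of $\tilde H$ in a number sector. At fixed $K$, it grows quadratically. Its lower convex envelope has a value $\bar{\mathcal E}\le\mathcal E(K/2,K/2)$ at $(K/2,K/2)$, and a supporting plane there with slopes $\mu_\uparrow,\mu_\downarrow$.

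The value $\bar{\mathcal E}$ is attained by a mixture of sector ground states whose energies lie on this plane. Each of them is a ground state of $\tilde H-\sum_\sigma\mu_\sigma N_\sigma$ on the full Fock space. This mixture has properties 1 and 2 of the Proposition.

Evaluating the plane at the vacuum and using Eq. (S4) gives $\mu_\uparrow+\mu_\downarrow\ge2\bar{\mathcal E}/K\ge c\varepsilon$. Evaluating it at $(K,K/2)$ and using a condensate as trial state gives $\mu_\uparrow\le2\mathcal E(K,K/2)/K\le C\varepsilon$. The same bound holds for $\mu_\downarrow$. Thus

$$
\mu_\sigma\le C\varepsilon,\qquad\mu_\uparrow+\mu_\downarrow\ge c_1\varepsilon . \tag{S5}
$$

Equation (7) is linear in the state, so it suffices to prove it for each state $\Psi$ in the mixture. We may assume that $\Psi$ contains both components, since otherwise $g_0=g_1=0$.

Let $B\ge0$ denote $\tilde H-\sum_\sigma\mu_\sigma N_\sigma$ minus its lowest eigenvalue on Fock space, so that $B\Psi=0$. The state $\Psi$ is positive in its sector and invariant under translations that preserve the sublattices. We introduce the length $\xi=\sqrt{\varepsilon_1/\varepsilon}\ge1$ and assume that $L$ exceeds a large multiple of $\xi$.

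### B. Upper bounds from a maximum principle

Let $p=(i,\sigma)$ label a site and a spin. For $P=(p_1,\dots,p_k)$, with $p_1$ of spin $\uparrow$ and $p_2$ of spin $\downarrow$, we define the Fock-space vector

$$
v(P)=\prod_{a=1}^k\frac{b_{p_a}}{\varphi_{p_a}}\,\Psi .
$$

Commuting the annihilation operators through $B$ in $B\Psi=0$ gives

$$
(B+W_P-\mu_P)\,v(P)=(\mathcal Lv)(P). \tag{S6}
$$

The terms are as follows.

- $\mu_P$ is the sum of the $k$ chemical potentials.
- $W_P\ge0$ is the interaction energy of $k$ atoms added at $P$. It is diagonal in the Fock basis. It consists of $Un_{i\sigma}+U_{12}n_{i,-\sigma}$ for each $(i,\sigma)$ in $P$, plus the contact energy among the added atoms.
- $\mathcal L$ generates $k$ independent random walks, with jump rate $\varphi_\sigma(j)/\varphi_\sigma(i)$ from $i$ to a neighbor $j$. This rate is the same in all four directions and depends only on the spin and the sublattice.

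The use of such equations to bound reduced densities goes back to Ref. [19].

Let $r$ be the distance on the torus between the sites of $p_1$ and $p_2$. We introduce the weight

$$
w(P)=\exp\sqrt{1+r^2/\xi^2}.
$$

Since the rates are the same in all directions, only second differences of $w$ enter $\mathcal Lw$. Therefore

$$
\mathcal Lw\le C\varepsilon w,\qquad\mathcal Lw^2\le C\varepsilon w^2 . \tag{S7}
$$

These bounds hold on the infinite lattice by Taylor's theorem. They persist on the torus, where $w$ is the minimum over periodic images.

For $k=2,3,4$, let $S_k=\max_P\|v(P)\|/w(P)$, and write $S=S_2>0$. At a maximizing $P$, the Cauchy-Schwarz inequality and Eq. (S7) give

$$
\langle v,\mathcal Lv\rangle\le\|v\|\,S_k\,\mathcal Lw\le C\varepsilon\|v\|^2 .
$$

With Eqs. (S5) and (S6), we find

$$
\langle v|B+W_P|v\rangle\le C\varepsilon\|v\|^2\qquad\text{at a maximizer.} \tag{S8}
$$

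Consider a maximizer $(P,p)$ of $S_{k+1}$, for $k=2$ or 3, and put $v'=v(P)$. Since $B\ge0$ and $W_{(P,p)}\ge Un_p$, Eq. (S8) implies

$$
\langle v'|n_p(n_p-1)|v'\rangle\le C\langle v'|n_p|v'\rangle .
$$

Combining this with $\langle v'|n_p|v'\rangle^2\le\|v'\|^2\langle v'|n_p^2|v'\rangle$ gives $\|b_pv'\|\le C\|v'\|$. Hence $S_{k+1}\le CS_k$.

From now on, $P=(i,j)$ denotes a pair, with the $\uparrow$ atom at $i$ and the $\downarrow$ atom at $j$. Since $\|n_pv\|^2=\|b_p^2v\|^2+\|b_pv\|^2$, we have shown for all $P$ and $p$ that

$$
\|b_pv(P)\|+\|n_pv(P)\|\le CSw(P),\qquad\|(W_P-\mu_P)v(P)\|\le C\varepsilon Sw(P). \tag{S9}
$$

### C. Location of the maximum

Let $P_0=(i_0,j_0)$ maximize $S$, let $r_0$ be the distance between its sites, and set $v_0=v(P_0)/\|v(P_0)\|$. Equations (S8) and (S9) give

$$
\langle B\rangle_{v_0}\le C\varepsilon,\qquad\langle n_p\rangle_{v_0}\le C\quad\text{for all }p . \tag{S10}
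$$

We show that $r_0\le C\xi$. The idea is that a state of such low energy has no large empty region, so a third atom must lie between $i_0$ and $j_0$.

By Eq. (S5), one component $\sigma$ has $\mu_\sigma\ge c_1\varepsilon/2$. Let $m$ be a site nearest to the midpoint of a shortest segment from $i_0$ to $j_0$. We apply to $v_0$ the coherent displacement $b_{i\sigma}\to b_{i\sigma}+\eta_i$, with

$$
\eta_i=\alpha\,\varphi_\sigma(i)\max\{0,\,1-|i-m|/R\xi\}.
$$

The constants $\alpha$ and $R\ge2$ will be chosen below. Terms that change the atom number have zero expectation in $v_0$. Thus $B\ge0$ implies

$$
0\le\langle B\rangle_{v_0}+\langle\eta,(T_\sigma-\mu_\sigma)\eta\rangle+\frac U2\sum_i\eta_i^4+\sum_i\eta_i^2\,\langle2Un_{i\sigma}+U_{12}n_{i,-\sigma}\rangle_{v_0}.
$$

Equation (S1) gives $\langle\eta,T_\sigma\eta\rangle\le C\alpha^2$. We also have $\eta_i^2\le2\alpha^2$ and $\varepsilon\sum_i\eta_i^2\ge c\alpha^2R^2$. Let $\bar n$ be the largest $\langle n_p\rangle_{v_0}$ within distance $R\xi$ of $m$. Then

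$$
0\le C\varepsilon+C\alpha^2+\Big(-\frac{c_1}2+\alpha^2+C\bar n\Big)\,\varepsilon\sum_i\eta_i^2 .
$$

We choose $\alpha^2=c_1/8$. We then fix $R$, independently of $\varepsilon$, so large that the first two terms are at most $(c_1/8)\,\varepsilon\sum_i\eta_i^2$. It follows that $\bar n\ge c$.

There is thus a label $p=(i,\sigma')$, with $i$ within $R\xi$ of $m$, such that $\|b_pv(P_0)\|\ge cSw(P_0)$. If $\sigma'=\uparrow$, we exchange the two $\uparrow$ annihilation operators:

$$
b_{i\uparrow}v(i_0,j_0)=\frac{\varphi_\uparrow(i)}{\varphi_\uparrow(i_0)}\,b_{i_0\uparrow}v(i,j_0).
$$

By Eq. (S9), the norm of the right side is at most $CSw(i,j_0)\le CSe^{r_0/2\xi}$. If $\sigma'=\downarrow$, we exchange the two $\downarrow$ operators and obtain the same bound. Since $w(P_0)\ge e^{r_0/\xi}$, we conclude that $r_0\le C\xi$.

### D. Continuity of the pair amplitude

Let $P_s$ be the walk generated by $\mathcal L$ and started at $P$, and let $\tau=\xi^2$. The operators $\mathcal L$ and $B$ act on different variables and commute. Duhamel's formula applied to Eq. (S6) gives

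$$
v(P)=\mathbb E\big[e^{-\tau B}v(P_\tau)\big]-\int_0^\tau\mathbb E\big[e^{-sB}(W_{P_s}-\mu_{P_s})\,v(P_s)\big]\,ds . \tag{S11}
$$

Take two starting pairs $P\ne P'$ at distance $D$ from each other, each with internal separation at most $C\xi$. Their walks can be coupled so that

$$
{\rm Prob}(P_s\ne P'_s)\le CD/\sqrt s .
$$

To see this, couple each walker to its counterpart. If the two start on different sublattices, wait for the first jump of either. They are then on the same sublattice and can use the same jump times. In the coordinates $i_x\pm i_z$, a jump changes both coordinates by independent steps $\pm1$. Reflect each coordinate until it agrees with that of the counterpart. The bound is then the usual hitting-time estimate for a one-dimensional random walk.

By Eq. (S7), $\mathbb E\,w(P_s)^2\le C$ for $s\le\tau$, and likewise for $P'_s$. We subtract the two versions of Eq. (S11) and use $\|e^{-sB}\|\le1$, Eq. (S9) and the Cauchy-Schwarz inequality. The result is

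$$
\|v(P)-v(P')\|\le CS\sqrt D\,\Big(\tau^{-1/4}+\varepsilon\int_0^\tau s^{-1/4}ds\Big)\le CS\sqrt{D/\xi}. \tag{S12}
$$

### E. Lower bound at contact

We next show that $\|v(i_0,i_0)\|\ge cS$. The Feynman-Kac form of Eq. (S6) is

$$
v(P)=e^{(\mu_\uparrow+\mu_\downarrow)\tau}\,\mathbb E\big[\mathcal U\,v(P_\tau)\big], \tag{S13}
$$

where $\mathcal U$ is the time-ordered exponential of $-(B+W_{P_s})$ over $0\le s\le\tau$. This operator is a contraction with nonnegative matrix elements in the Fock basis. The vectors $v(P)$ have positive entries in their common number sector.

For every path,

$$
\langle v_0|\mathcal U|v_0\rangle\ge\exp\Big(-\int_0^\tau\langle B+W_{P_s}\rangle_{v_0}\,ds\Big)\ge c_2>0 . \tag{S14}
$$

The second inequality follows from Eq. (S10) and $\varepsilon\tau=\varepsilon_1$.

The first inequality is of Donsker-Varadhan type [20]. Let $y$ solve $\dot y=-A(s)y$ with $y(0)=v_0$, where $A(s)=B+W_{P_{\tau-s}}$. Then $y(\tau)=\mathcal Uv_0$. The matrix $A$ is real and symmetric, with nonpositive off-diagonal elements. Summing over Fock configurations $n,n'$, we find

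$$
\frac d{ds}\sum_nv_0(n)^2\ln\frac{y(n)}{v_0(n)}=-\sum_{n,n'}A_{nn'}\,v_0(n)^2\,\frac{y(n')}{y(n)}\ge-\langle A\rangle_{v_0}.
$$

The last step is the arithmetic-geometric mean inequality for each pair $n\ne n'$. Integration and Jensen's inequality prove Eq. (S14).

By Eq. (S12), we can fix $\delta\in(0,1]$ such that $\|v(P')-v(P_0)\|\le c_2S/2$ whenever $P'$ is within $\delta\xi$ of $P_0$. Since $\|v(P_0)\|\ge S$, every path that ends in this region satisfies

$$
\langle v_0|\,\mathcal U\,v(P_\tau)\rangle\ge c_2S/2 .
$$

All other paths give nonnegative contributions.

We start the walk at $P=(i_0,i_0)$, which is within $C\xi$ of $P_0$ by Sec. SIII C. It ends in the required region with probability at least $c$. For large $\xi$, this follows from the central limit theorem, because $\tau=\xi^2$ and the rates are bounded above and below. For bounded $\xi$, the probability of ending exactly at $P_0$ is already bounded below.

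The prefactor in Eq. (S13) is at least 1 by Eq. (S5). Taking the overlap with $v_0$ gives

$$
\gamma\equiv\|v(i_0,i_0)\|\ge cS . \tag{S15}
$$

### F. Ratio of the pair densities

By definition,

$$
\langle n_{i\uparrow}n_{j\downarrow}\rangle=\varphi_\uparrow(i)^2\,\varphi_\downarrow(j)^2\,\|v(i,j)\|^2 .
$$

Every pair with $|i-j|\le1$ can be moved to within a bounded distance of $(i_0,i_0)$ by a translation that preserves the sublattices. Equations (S12) and (S15) then give $\|v(i,j)\|=\gamma\,[1+O(\xi^{-1/2})]$. Averaging the factors $\varphi^2$ over the two sublattices, we obtain

$$
g_0=(1+x_\uparrow x_\downarrow)\,\gamma^2\,[1+O(\xi^{-1/2})],\qquad
g_1=(1-x_\uparrow x_\downarrow)\,\gamma^2\,[1+O(\xi^{-1/2})].
$$

This proves Eq. (7) when $\xi$ exceeds a constant. For bounded $\xi$, we use $g_1\le CS^2$ and $g_0\ge c\gamma^2\ge cS^2$, and enlarge the constant in Eq. (7). This completes the proof of the Proposition. ∎

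## SIV. Complete Phase Separation

We show that $g_0\to0$ excludes the presence of both components in any fixed box $\Lambda$. In this section, $\Psi$ is the ground state of the full Hamiltonian (1).

Let $n$ and $n'$ be Fock configurations on $\Lambda$ that differ by one hop inside $\Lambda$. Let $\Pi_n$ and $\Pi_{n'}$ be their projectors, and let $A=|n'\rangle\langle n|$. Constants may now depend on $n$, $n'$ and all couplings, but not on $K$. Write $H_\Lambda$ for the tunneling terms on bonds that touch $\Lambda$. The identity $\langle[H,A]\rangle=0$ has three contributions.

1. The diagonal part of $H$ changes by a bounded amount in one hop, because $|\Theta_{D,S}|\le K$. Its contribution is at most $C\|\Pi_{n'}\Psi\|$ in magnitude.
2. The term $\langle AH_\Lambda\rangle$ obeys the same bound, because the mean occupation of each site is 1.
3. The term $\langle H_\Lambda A\rangle$ is a sum of nonpositive terms, since $\Psi$ is positive. The term that reverses the hop is at most $-t\langle\Pi_n\rangle$.

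It follows that $\langle\Pi_n\rangle\le C\langle\Pi_{n'}\rangle^{1/2}$.

Any configuration that contains both components is connected by finitely many hops to one in which they share a site. By translation invariance, the latter has probability at most $g_0$. Each such configuration therefore has vanishing probability as $K\to\infty$. Finally, the configurations with more than $M$ atoms in $\Lambda$ have total probability at most $|\Lambda|/M$. Letting $M\to\infty$ proves the claim.

## SV. Spinless Threshold in the Mott Regime

The positivity of $V_c$ at small $t/U$ is a standard consequence of gap stability. We restore $t$ and use Theorem 1 of Ref. [21]. It concerns translation-invariant sums of classical local terms $h_x$ with a unique product ground state and unit gap. It states that a finite-range perturbation with

$$
|\phi_x(u,u)|\le\alpha\|h_x^{1/2}u\|^2+\beta\|u\|^2
$$

leaves a unique ground state with a volume-independent gap, provided that $\alpha$ and $\beta$ are small enough. The gap bound obtained there is uniform over these perturbations.

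We apply this to $\frac U2\sum_i(n_i-1)^2$, using $2\times2$ unit cells. The perturbation consists of the tunneling and the field $-a\sum_is_i(n_i-1)$. The hypothesis holds for small $t/U$ and $|a|\le a_0\ll U$. The ground state then has a gap $\Delta>0$, and it has $N=K$ by continuity.

Second-order perturbation theory and the $f$-sum rule give

$$
-\partial_a^2E_1(K;a)\le\Delta^{-2}\,\langle[\Theta_D,[H,\Theta_D]]\rangle\le4ztK/\Delta^2 ,
$$

where $H$ is the spinless Hamiltonian in the field. Since $E_1$ is even in $a$, we have $f(a)\ge f(0)-2zt\,a^2/\Delta^2$ for $|a|\le a_0$. For larger fields, $f(a)\ge f(0)-|a|\ge f(0)-a^2/a_0$. Equation (3) then gives

$$
V_c\ge\min\{\Delta^2/8zt,\ a_0/4\}>0 .
$$
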